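\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bphi}{\bs{\phi}}
\newcommand{\bpsi}{\bs{\psi}}
\newcommand{\bl}{\bs{l}}
\newcommand{\bv}{\bs{v}}
\newcommand{\uw}{\underline{w}}
\newcommand{\WW}{{\rm WW}}
\newcommand{\IK}{{\rm IK}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\begin{center}
{\Large\bf A short proof of the error estimate for the\\[0.5ex]
Isobe--Kakinuma model for water waves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
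\end{center}

\begin{abstract}
The Isobe--Kakinuma model arises from Luke's variational principle when the velocity potential is
restricted to a polynomial in the vertical variable with $N+1$ coefficients.
Iguchi proved that its solutions approximate those of the water wave problem up to $O(\delta^{4N+2})$
over a flat bottom and up to $O(\delta^{4[N/2]+2})$ over a variable bottom, where $\delta$ is the
shallowness parameter. We give a shorter proof.
In the two problems the vertical velocity solves the same equation, with and without an orthogonal
projection. This leads to a closed formula for the difference of the two Dirichlet-to-Neumann maps,
from which the order of the error can be read off.
A single energy estimate for the model then gives both the existence of its solution on a uniform
time interval and the error bound.
\end{abstract}

\section{Introduction}
We study gravity waves on a layer of ideal fluid in irrotational motion, in any horizontal dimension
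$n\geq1$. All variables are nondimensional. The parameter $\delta\in(0,1]$ is the mean depth divided by
the typical wavelength, and the amplitude of the waves need not be small.
At time $t$ the fluid occupies $\Omega=\{(x,z):\beta(x)<z<\eta(x,t)\}$, where $\beta=-1+b$ and $b$ is the
bottom topography. Its depth is $H=\eta-\beta$.
We write $\nabla$ for the horizontal gradient and put $\nabla_\delta=(\nabla,\delta^{-1}\partial_z)$.
In terms of $\eta$ and the trace $\phi$ of the velocity potential on the surface, the water wave
equations read
\begin{equation}\label{WW}
\partial_t\eta=\Lambda\phi,\qquad
\partial_t\phi+\eta+\frac12|\nabla\phi|^2
-\delta^2\frac{(\Lambda\phi+\nabla\eta\cdot\nabla\phi)^2}{2(1+\delta^2|\nabla\eta|^2)}=0;
\end{equation}
see D. Lannes \cite{Lannes}. Here
$\Lambda\phi=(\delta^{-2}\partial_z\Phi-\nabla\eta\cdot\nabla\Phi)|_{z=\eta}$, and $\Phi$ solves
\begin{equation}\label{Laplace}
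\Delta\Phi+\delta^{-2}\partial_z^2\Phi=0\ \mbox{ in }\Omega,\qquad \Phi|_{z=\eta}=\phi,\qquad
(\delta^{-2}\partial_z\Phi-\nabla b\cdot\nabla\Phi)|_{z=\beta}=0.
\end{equation}

J. C. Luke \cite{Luke} derived these equations from the Lagrangian density
$\int_\beta^\eta(\partial_t\Phi+\frac12|\nabla_\delta\Phi|^2+z)\dd z$.
M. Isobe \cite{Isobe} and T. Kakinuma \cite{Kakinuma} restricted this Lagrangian to finitely many
vertical profiles. With integers $0=p_0<p_1<\dots<p_N$ and
\begin{equation}\label{ansatz}
\Phi(x,z,t)=\sum_{i=0}^N(z-\beta(x))^{p_i}\phi_i(x,t),
\end{equation}
the Euler--Lagrange equations are the Isobe--Kakinuma model
\begin{equation}\label{IK}
\begin{cases}
\displaystyle\int_{\R^n}(\partial_t\eta)\Psi|_{z=\eta}\dd x
=\int_\Omega\nabla_\delta\Phi\cdot\nabla_\delta\Psi\dd x\dd z
&\mbox{for all test functions $\Psi$ as in \eqref{ansatz}},\\[2ex]
\partial_t\Phi+\eta+\frac12|\nabla_\delta\Phi|^2=0&\mbox{on }z=\eta.
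\end{cases}
\end{equation}
Written out, the first line is $H^{p_i}\partial_t\eta=\sum_jL_{ij}\phi_j$ for $0\leq i\leq N$, where
\begin{align*}
L_{ij}\psi={}&-\nabla\cdot\Bigl(\frac{H^{p_i+p_j+1}}{p_i+p_j+1}\nabla\psi
-\frac{p_jH^{p_i+p_j}}{p_i+p_j}\psi\nabla b\Bigr)\\
&-\frac{p_iH^{p_i+p_j}}{p_i+p_j}\nabla b\cdot\nabla\psi
+\frac{p_ip_jH^{p_i+p_j-1}}{p_i+p_j-1}(\delta^{-2}+|\nabla b|^2)\psi
\end{align*}
and $0/0=0$. Our $\phi_i$ are the variables called $\phi_i^\delta$ in \cite{Iguchi2018}.
Two choices of the exponents are of interest, and we attach an integer $\nu$ to each.
\begin{itemize}
\item[(H1)] $p_i=2i$ and $b\equiv0$. We put $\nu=N$.
\item[(H2)] $p_i=i$ and $b$ is arbitrary. We put $\nu=[N/2]$, the integer part of $N/2$.
\end{itemize}

For fixed $\delta$, the initial value problem for \eqref{IK} was solved by R. Nemoto and T. Iguchi \cite{NI}.
T. Iguchi \cite{Iguchi2018} then proved that its solutions are within $O(\delta^{4\nu+2})$ of those of
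\eqref{WW}, extending the case $N=1$ of (H1) treated in \cite{Iguchi2018a}.
This is about twice the order to which \eqref{ansatz} can approximate the true potential.
Four sections of \cite{Iguchi2018} are devoted to this gain. They use recursions for the coefficients
$\phi_i$, an auxiliary model with $2N+3$ coefficients, and elliptic estimates in Sobolev spaces of negative
order, and they treat (H1) and (H2) separately. The proof ends with a stability theorem for \eqref{WW},
which is stated there without proof.
V. Duch\^ene and T. Iguchi \cite{DI} rely on the same consistency analysis in their work on interfacial waves.

Our proof needs none of these tools. We show that $w=\delta^{-2}\partial_z\Phi$ satisfies
\[
w=\Pi(K\phi-\delta^2Sw),
\]
where $K$ and $S$ are explicit operators of second order in $x$ and $S$ is symmetric.
For water waves $\Pi$ is the identity, and for the model it is an orthogonal projection $\Pi_N$ onto
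polynomials in $z$. The range of $\Pi_N$ contains $K\phi,SK\phi,\dots,S^{\nu-1}K\phi$.
Using this fact once directly and once through its adjoint, we obtain
\begin{equation}\label{key}
\Lambda_N\phi-\Lambda\phi=\delta^{4\nu+2}K^*S^\nu\bigl(S^\nu w-(\Pi_NS)^\nu w_N\bigr),
\end{equation}
where $\Lambda_N$ and $w_N$ are the counterparts of $\Lambda$ and $w$ for the model.
So only $O(1)$ bounds for $w$ and $w_N$ are required.
We then regard the water wave solution as an approximate solution of the model and estimate the difference.

Several ingredients are borrowed. The mechanism behind \eqref{key} is the moment matching property of
Krylov subspaces, familiar from Gauss quadrature and the Lanczos method \cite{GM}.
That the model is a Galerkin approximation of \eqref{Laplace} is explained by V. Duch\^ene \cite{Duchene},
and iteration in powers of $\delta^2$ is the classical shallow water expansion \cite[Chapter 3]{Lannes}.
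The determination of the time derivatives and the symmetric structure behind our energy estimate come from
\cite{NI,Iguchi2018}, and the quadratic form of the error in Bernoulli's law also appears in \cite{Iguchi2018}.
Inserting the exact solution into the model, rather than the reverse, is the strategy of \cite{DI}.
Apart from standard Sobolev calculus, we quote only the two existence theorems that \cite{Iguchi2018} also
takes from earlier work.

The paper is organized in the following way. Section \ref{s:main} states the results.
Section \ref{s:ell} contains one elliptic estimate, valid for both problems, and the bounds for time
derivatives. Section \ref{s:energy} gives the energy estimate, Section \ref{s:cons} proves \eqref{key}, and
Section \ref{s:just} concludes.

\section{Main results}\label{s:main}
{\bf Notation}. The norm of the Sobolev space $\Hs^j=W^{j,2}(\R^n)$ is $\|\cdot\|_j$, and
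$(\cdot,\cdot)$ is the $L^2(\R^n)$ pairing. Constants, including those hidden in $\lesssim$ and $\simeq$,
are independent of $\delta$. We put
\[
\bphi=(\phi_0,\dots,\phi_N),\quad \bphi'=(\phi_1,\dots,\phi_N),\quad
\cD\bphi=(\nabla\bphi,\delta^{-1}\bphi'),\quad \bl=(H^{p_0},\dots,H^{p_N}),
\]
so that $\bl\cdot\bphi$ is the trace of \eqref{ansatz} on the surface. For $U=(\eta,\bphi)$ we use the seminorm
\[
\|U\|_{Y^j}=\|\eta\|_j+\|\cD\bphi\|_j.
\]
For any potential $\Phi$ we write $w=\delta^{-2}\partial_z\Phi$, $\uw=w|_{z=\eta}$ and $u=\nabla\Phi|_{z=\eta}$.
We use three standard product rules.
\begin{itemize}
\item Elements of $\Hs^q+W^{q,\infty}$ are multipliers on $\Hs^j$ if $q>n/2$ and $|j|\leq q$ are integers.
\item $\Hs^{s_1}\cdot\Hs^{s_2}\subset L^2$ if $s_1,s_2\geq0$ and $s_1+s_2>n/2$.
\item If $k>n/2+1$, a product of derivatives of $\Hs^k$ functions, each of order at most $k$ and of total
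order at most $k+1$, lies in $L^2$, with the corresponding multilinear bound.
\end{itemize}

Eliminating $\partial_t\eta$ from \eqref{IK} gives the compatibility conditions
\begin{equation}\label{comp}
\sum_{j=0}^N(L_{ij}-H^{p_i}L_{0j})\phi_j=0,\qquad 1\leq i\leq N.
\end{equation}
The Rayleigh--Taylor coefficient of the model is
\begin{equation}\label{a}
a=1+\partial_z\bigl(\partial_t\Phi+\tfrac12|\nabla_\delta\Phi|^2\bigr)\big|_{z=\eta}.
\end{equation}
It is determined by $U$ at the same instant, through \eqref{dt} below.
The first quoted result is the main theorem of \cite{NI}, after rescaling. It contains no uniformity in $\delta$.

\begin{theorem}[\cite{NI}]\label{t:NI}
Fix $\delta,c_0,M_0>0$ and an integer $k>n/2+1$. There is $\tau>0$, depending on these numbers, such that the
following holds. If the initial data satisfy \eqref{comp}, $\|U(0)\|_{Y^k}+\|b\|_{W^{k+2,\infty}}\leq M_0$,
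$H\geq c_0$ and $a\geq c_0$, then \eqref{IK} has a unique solution with
$\eta,\cD\bphi\in C([0,\tau];\Hs^k)$.
\end{theorem}

The second is the existence theorem for water waves of T. Iguchi \cite{Iguchi2009} and of
B. Alvarez-Samaniego and D. Lannes \cite{AL}, in the form recalled in \cite[Section 2]{Iguchi2018}.

\begin{theorem}\label{t:WW}
Let $c_0,M_0>0$ and $m>n/2+1$. There are $T,\delta_0,M>0$ such that, if $0<\delta\leq\delta_0$ and
\[
\|\eta_{(0)}\|_{m+7/2}+\|\nabla\phi_{(0)}\|_{m+3}+\|b\|_{W^{m+5,\infty}}\leq M_0,\qquad 1+\eta_{(0)}-b\geq c_0,
\]
then \eqref{WW} has a unique solution on $[0,T]$ with data $(\eta_{(0)},\phi_{(0)})$, and this solution satisfies
$\|\eta\|_{m+3}+\|\nabla\phi\|_{m+2}\leq M$ and $H\geq c_0/2$.
\end{theorem}

\begin{remark}
In \cite{Iguchi2018} the hypothesis on $b$ in this statement is left implicit, and the statement is applied to
bottoms that need not decay, whereas the original papers take $b$ in a Sobolev space.
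We use it as \cite{Iguchi2018} does and do not reprove it. Its only role is to supply the solution with which
the model is compared. The next theorem does not depend on it and assumes no decay of $b$.
\end{remark}

\begin{theorem}\label{t:main}
Assume {\rm (H1)} or {\rm (H2)}. Let $c_0,M,T>0$, let $k>n/2+1$ be an integer, and put $\ell=k+4\nu+4$.
There are $\delta_*,C>0$ with the following property.
Let $0<\delta\leq\delta_*$, and let $(\eta^\WW,\phi^\WW)$ solve \eqref{WW} on $[0,T]$ with
\[
\|\eta^\WW(t)\|_\ell+\|\nabla\phi^\WW(t)\|_{\ell-1}+\|b\|_{W^{\ell,\infty}}\leq M,\qquad 1+\eta^\WW-b\geq c_0.
\]
Then \eqref{comp} and the conditions $\eta=\eta^\WW(0)$, $\bl\cdot\bphi=\phi^\WW(0)$, $\cD\bphi\in L^2$
determine unique initial data for \eqref{IK}.
The solution $(\eta^\IK,\bphi)$ with these data exists on the whole of $[0,T]$ and is bounded in $Y^k$
uniformly in $\delta$. With $\phi^\IK=\bl\cdot\bphi$, it satisfies
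\begin{equation}\label{error}
\|\eta^\WW(t)-\eta^\IK(t)\|_k+\|\phi^\WW(t)-\phi^\IK(t)\|_k\leq C\delta^{4\nu+2},\qquad 0\leq t\leq T.
\end{equation}
\end{theorem}

The main theorem of \cite{Iguchi2018} follows, with the same hypotheses, norms and rates.

\begin{theorem}[Iguchi]\label{t:Iguchi}
Assume {\rm (H1)} or {\rm (H2)}. Let $c_0,M_0>0$ and let $m>n/2+1$ be an integer.
There are $T_*,\delta_*,C>0$ such that, if $0<\delta\leq\delta_*$ and
\[
\|\eta_{(0)}\|_{m+4\nu+8}+\|\nabla\phi_{(0)}\|_{m+4\nu+7}+\|b\|_{W^{m+4\nu+8,\infty}}\leq M_0,\qquad
1+\eta_{(0)}-b\geq c_0,
\]
then \eqref{comp} and $\bl\cdot\bphi=\phi_{(0)}$ determine unique initial data for \eqref{IK} with
$\eta=\eta_{(0)}$, the solutions of \eqref{WW} and \eqref{IK} both exist on $[0,T_*]$, and on this interval
\[
\|\eta^\WW(t)-\eta^\IK(t)\|_{m+2}+\|\phi^\WW(t)-\phi^\IK(t)\|_{m+2}\leq C\delta^{4\nu+2}.
\]
\end{theorem}

Theorems \ref{t:main} and \ref{t:Iguchi} are proved in Section \ref{s:just}.

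\section{Elliptic estimates and the time derivative}\label{s:ell}
\setcounter{equation}{0}
In this section and the next, the exponents $p_i$ are arbitrary and $\delta\in(0,1]$.

\subsection{One equation for both potentials}
We fix the time and assume, for some integer $\ell>n/2+1$, that
\begin{equation}\label{hyp}
\|\eta\|_\ell+\|b\|_{W^{\ell,\infty}}\leq M,\qquad H\geq c_0.
\end{equation}
For a function $f$ on $\Omega$ put $f^\flat(x,s)=f(x,\beta+sH)$, $0<s<1$.
Let $X^j$ be the space with norm $|f|_j=\|f^\flat\|_{L^2(0,1;\Hs^j)}$.
With $\sigma=\nabla b+s\nabla H$, the chain rule gives
$(\partial_zf)^\flat=H^{-1}\partial_sf^\flat$ and $(\nabla f)^\flat=\nabla f^\flat-\sigma(\partial_zf)^\flat$.
Hence the operators
\[
Bf=\nabla\int_z^\eta f\dd z',\qquad B^*F=-\nabla\cdot\int_\beta^zF\dd z'
\]
are given by
\begin{equation}\label{B}
(Bf)^\flat=\nabla\Bigl(H\int_s^1f^\flat\Bigr)+\sigma f^\flat,\qquad
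(B^*F)^\flat=-\nabla\cdot\Bigl(H\int_0^sF^\flat\Bigr)+\sigma\cdot F^\flat.
\end{equation}
These formulas show that $B$ and $B^*$ are adjoint for the measure $H\dd x\dd s=\dd x\dd z$, and that both
are bounded from $X^{j+1}$ to $X^j$ for $-1\leq j\leq\ell-1$.

Let $\Pi_N$ be the orthogonal projection of $L^2(\beta(x),\eta(x))$ onto the span of $(z-\beta)^{p_i-1}$,
$1\leq i\leq N$. In the variable $s$ it is a fixed projection of $L^2(0,1)$, so it is bounded on every $X^j$.
A potential has the form \eqref{ansatz} exactly when $\Pi_Nw=w$.

A function $\Psi$ with trace $\psi$ on the surface satisfies
\begin{equation}\label{grad}
\nabla\Psi=\nabla\psi-B\partial_z\Psi.
\end{equation}
Putting $\cQ\Phi=-\nabla\cdot\int_\beta^\eta\nabla\Phi\dd z$, we obtain Green's formula
\begin{equation}\label{Green}
\int_\Omega\nabla_\delta\Phi\cdot\nabla_\delta\Psi
=(\cQ\Phi,\psi)+\int_\Omega(w-B^*\nabla\Phi)\,\partial_z\Psi
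\end{equation}
for $\nabla_\delta\Phi\in X^0$, $\psi\in\Hs^1$ and $\partial_z\Psi\in X^1$, with the integrals read as
dualities when necessary.
For the solution of \eqref{Laplace} the left side equals $(\Lambda\phi,\psi)$ for every $\Psi$.
So that solution is characterized by its trace and by $w=B^*\nabla\Phi$, and $\Lambda\phi=\cQ\Phi$.
In the same way, the first line of \eqref{IK} is equivalent to
\begin{equation}\label{split}
\partial_t\eta=\cQ\Phi,\qquad w=\Pi_NB^*\nabla\Phi,
\end{equation}
and the second of these relations is \eqref{comp}.

\begin{lemma}\label{l:ell}
Assume \eqref{hyp}. Let $\Pi$ be the identity or $\Pi_N$, let $0\leq j\leq\ell-1$, and let
$\nabla\phi\in\Hs^j$ and $g=\Pi g\in X^j$. There is a unique $\Phi$ with $\nabla_\delta\Phi\in X^0$ such that
\[
\Phi|_{z=\eta}=\phi,\qquad w=\Pi B^*\nabla\Phi+\delta^{-1}g.
\]
It satisfies $|\nabla_\delta\Phi|_j\lesssim\|\nabla\phi\|_j+|g|_j$.
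\end{lemma}

\begin{proof}
Let $V$ be the space of $W\in W^{1,2}(\R^n\times(0,1))$ with $W|_{s=1}=0$ and $\Pi\partial_sW=\partial_sW$.
On the strip write $\nabla_\delta=(\nabla,\delta^{-1}\partial_s)$.
By \eqref{Green}, the problem is to find $W=\Phi^\flat-\phi\in V$ such that
\[
\iint P\nabla_\delta W\cdot\nabla_\delta W'=\iint G\cdot\nabla_\delta W'\qquad\mbox{for all }W'\in V,
\]
where
\[
P=H\Theta^{\rm T}\Theta,\qquad \Theta=\begin{pmatrix}I&-\delta\sigma/H\\0&1/H\end{pmatrix},\qquad
G=\begin{pmatrix}0\\g^\flat\end{pmatrix}-P\begin{pmatrix}\nabla\phi\\0\end{pmatrix}.
\]
Uniformly in $s$ and $\delta$, the matrix $P$ is positive definite and bounded in
$\Hs^{\ell-1}+W^{\ell-1,\infty}$. Poincar\'e's inequality and the Lax--Milgram theorem give existence,
uniqueness and the estimate for $j=0$.

The space $V$ is invariant under horizontal translations. Thus, for $|\alpha|\leq j$, the function
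$\partial^\alpha W$ solves the same problem with $G$ replaced by
$\partial^\alpha G-[\partial^\alpha,P]\nabla_\delta W$.
For $0<\theta<\min\{1,\ell-1-n/2\}$, the second product rule gives
$\|[\partial^\alpha,P]f\|_0\lesssim\|f\|_{j-\theta}$. Hence
\[
\|\nabla_\delta W\|_{L^2\Hs^j}\lesssim\|G\|_{L^2\Hs^j}+\|\nabla_\delta W\|_{L^2\Hs^{j-\theta}},
\]
and interpolation with the case $j=0$ removes the last term.
If $P$ is smooth in $x$, difference quotients show that these norms are finite.
In general we mollify $P$ in $x$ and pass to the weak limit.
\end{proof}

\subsection{The model in terms of its coefficients}
Let $\Phi$ be as in \eqref{ansatz} and put $\bv=\cD\bphi$. Then
\begin{equation}\label{coef}
\delta^{-1}\partial_z\Phi=\sum_{i\geq1}p_i(z-\beta)^{p_i-1}\delta^{-1}\phi_i,\qquad
\nabla\Phi+(\partial_z\Phi)\nabla b=\sum_{i\geq0}(z-\beta)^{p_i}\nabla\phi_i.
\end{equation}
So $\nabla_\delta\Phi=\mathcal M\bv$, with a matrix $\mathcal M$ that is polynomial in $z-\beta$ and
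$\delta\nabla b$. Since distinct monomials are linearly independent, \eqref{coef} shows that
$A=\int_\beta^\eta\mathcal M^{\rm T}\mathcal M\dd z$ is uniformly positive definite, and that
$|\nabla_\delta\Phi|_j\simeq\|\bv\|_j$ for $0\leq j\leq\ell-1$. We also define
\[
\sC\bphi=\Bigl(\delta\int_\beta^\eta(z-\beta)^{p_i-1}(w-B^*\nabla\Phi)\dd z\Bigr)_{1\leq i\leq N}.
\]
For the same reason $\|\sC\bphi\|_j\simeq\delta|w-\Pi_NB^*\nabla\Phi|_j$, and \eqref{comp} reads $\sC\bphi=0$.
Lemma \ref{l:ell} and the identity $\phi_0=\bl\cdot\bphi-\sum_{i\geq1}H^{p_i}\phi_i$ now give, for any vector
$\bpsi$ with $\cD\bpsi\in L^2$,
\begin{equation}\label{ell}
\|\cD\bpsi\|_{j-1}+\|\bpsi\|_j\lesssim\|\bl\cdot\bpsi\|_j+\|\sC\bpsi\|_{j-1},\qquad 1\leq j\leq\ell.
\end{equation}

From now on $k>n/2+1$ is an integer and $\|b\|_{W^{k+2,\infty}}\leq M$.
Then $\bl$ and $A$ are polynomials in $\eta$ with coefficients bounded in $W^{k+1,\infty}$.
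The expression $\sC\bphi$ is linear in $(\bv,\nabla\bv)$ and polynomial in $\eta$, with coefficients bounded in
$W^{k,\infty}$. It contains no derivative of $\eta$, because $B^*$ does not involve $\eta$.
A subscript $\eta$ will denote the derivative of these polynomials.

With residuals $r=(r_1,r_2)$ added, and with $\cD^*$ the adjoint of $\cD$, the model takes the form
\begin{equation}\label{IKr}
\bl\,(\partial_t\eta-r_1)=\cD^*(A\bv),\qquad
\bl\cdot\partial_t\bphi+\eta+\tfrac12A_\eta\bv\cdot\bv=r_2,
\end{equation}
and \eqref{a} becomes $a=1+\bl_\eta\cdot\partial_t\bphi+\frac12A_{\eta\eta}\bv\cdot\bv$.
As in \eqref{split}, the first equation means that $\partial_t\eta=\cQ\Phi+r_1$ and $\sC\bphi=0$.
Differentiating the last relation in time, we find
\begin{equation}\label{dt}
\partial_t\eta=\cQ\Phi+r_1,\qquad
\bl\cdot\partial_t\bphi=r_2-\eta-\tfrac12A_\eta\bv\cdot\bv,\qquad
\sC\partial_t\bphi=-(\partial_t\eta)\sC_\eta\bphi.
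\end{equation}
This is legitimate, since \eqref{ell}, applied to difference quotients in $t$, shows that $\bphi$ is
differentiable whenever $\eta$ and $\bl\cdot\bphi$ are. We put
\[
\|U\|_{Z^j}=\|U\|_{Y^{j-1}}+\|\bphi\|_j,\qquad \|r\|_{R^j}=\|r_1\|_{j-1}+\|r_2\|_j.
\]
A solution of \eqref{IKr} is said to be \emph{of class $j$} if $\|U\|_{Y^j}+\|r\|_{R^j}\leq M$ and $H\geq c_0$
at all times. Constants may depend on $M$ and $c_0$.

\begin{lemma}\label{l:dt}
{\rm (i)} If $U$ is of class $j\in\{k,k+1\}$, then $\|\partial_tU\|_{Z^j}+\|\uw\|_{j-1}\lesssim1$.

{\rm (ii)} Let $U$ be of class $k$ and $\tilde U$ of class $j+1$, where $j\in\{k-1,k\}$, and let their
residuals be $r$ and $\tilde r$. Then
\[
\|\partial_tU-\partial_t\tilde U\|_{Z^j}\lesssim\|U-\tilde U\|_{Y^j}+\|r-\tilde r\|_{R^j}.
\]
The two solutions may be evaluated at different times.

{\rm (iii)} If $U$ is of class $k$ and $r=0$, then $a$ is Lipschitz in $(x,t)$ uniformly in $\delta$, and
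$|a-1|\lesssim\delta$.
\end{lemma}

\begin{proof}
(i) The three right sides in \eqref{dt} are bounded in $\Hs^{j-1}$, $\Hs^j$ and $\Hs^{j-1}$, respectively, so
\eqref{ell} bounds $\partial_tU$. Moreover $|w|_{j-1}=|\Pi_NB^*\nabla\Phi|_{j-1}\lesssim|\nabla\Phi|_j\lesssim1$.
This bounds the trace $\uw$, because $w^\flat$ is a polynomial in $s$ of fixed degree.

(ii) Let $d$ be the right side of the asserted inequality.
By the first product rule with $q=k-1$ or $q=k$, the right sides in \eqref{dt} for $U$ and $\tilde U$ differ by
$O(d)$ in $\Hs^{j-1}$, $\Hs^j$ and $\Hs^{j-1}$. By (i) for $\tilde U$, we also have
\[
\|(\bl-\tilde\bl)\cdot\partial_t\tilde\bphi\|_j+\|(\sC-\tilde\sC)\partial_t\tilde\bphi\|_{j-1}
\lesssim\|\eta-\tilde\eta\|_j\,\|\partial_t\tilde U\|_{Z^{j+1}}\lesssim d.
\]
Now apply \eqref{ell} to $\bpsi=\partial_t\bphi-\partial_t\tilde\bphi$.

(iii) By (i), $a-1$ is bounded in $\Hs^k$ and $U$ is Lipschitz in time in $Y^{k-1}$.
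By (ii) with $j=k-1$, applied to $U$ at two times, $\partial_t\bphi$ is Lipschitz in time in $\Hs^{k-1}$.
So the same holds for $a$, and Sobolev's embedding gives the first claim. Finally,
\[
a-1=(\partial_t\partial_z\Phi+\nabla\Phi\cdot\nabla\partial_z\Phi+w\,\partial_z^2\Phi)|_{z=\eta}.
\]
Here $u$ and $\uw$ are bounded, and the other factors are $O(\delta)$ because
$\|\bphi'\|_k+\|\partial_t\bphi'\|_{k-1}\lesssim\delta$.
\end{proof}

The proof of $|a-1|\lesssim\delta$ uses only \eqref{comp} and \eqref{dt} at one instant.
It therefore applies also to compatible initial data, for which \eqref{dt} defines $\partial_t\bphi$.

\section{Uniform estimate of the difference of two solutions}\label{s:energy}
\begin{proposition}\label{p:stab}
Let $U$ be a solution of \eqref{IK} of class $k$ with $a\geq c_0$.
Let $\tilde U$ be a solution of \eqref{IKr} of class $k+1$ whose residual satisfies
$\|r\|_{R^{k+1}}\leq\varepsilon$. If both are continuous in $Y^k$, then
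\[
\|(U-\tilde U)(t)\|_{Y^k}+\|\partial_t(U-\tilde U)(t)\|_{Z^k}
\leq Ce^{Ct}\bigl(\|(U-\tilde U)(0)\|_{Y^k}+\varepsilon\bigr).
\]
\end{proposition}

\begin{proof}
Put $E=\|U-\tilde U\|_{Y^k}+\varepsilon$. Lemma \ref{l:dt} (ii) gives
$\|\partial_t(U-\tilde U)\|_{Z^k}\lesssim E$, so it suffices to bound $E$.
Let $|\alpha|=k$, $(\zeta,\bpsi)=\partial^\alpha(U-\tilde U)$ and $D_t=\partial_t+u\cdot\nabla$.
Coefficients without a tilde refer to $U$. Since $\|u\|_k\lesssim1$, we have
\begin{equation}\label{size}
\|\zeta\|_0+\|\cD\bpsi\|_0+\|\bpsi\|_1+\|D_t\zeta\|_{-1}+\|\cD D_t\bpsi\|_{-1}+\|D_t\bpsi\|_0\lesssim E.
\end{equation}

\emph{The equations for $(\zeta,\bpsi)$.}
Let $f(y)$ be a polynomial with coefficients in $W^{k+1,\infty}$, and let $\|y\|_k+\|\tilde y\|_{k+1}\lesssim1$.
Then
\begin{equation}\label{Leibniz}
\bigl\|\partial^\alpha(f(y)-f(\tilde y))-f_y(y)\partial^\alpha(y-\tilde y)\bigr\|_1\lesssim\|y-\tilde y\|_k.
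\end{equation}
Indeed, by Leibniz's rule, $\partial^\alpha f(y)-f_y(y)\partial^\alpha y$ and its gradient are sums of bounded
coefficients times products of the kind in the third product rule. Their differences at $y$ and $\tilde y$ are
thus $O(\|y-\tilde y\|_k)$ in $L^2$. The remaining term $(f_y(y)-f_y(\tilde y))\partial^\alpha\tilde y$ is
estimated by $\Hs^k\cdot\Hs^1\subset\Hs^1$.

We subtract the systems \eqref{IKr} for $U$ and $\tilde U$ and apply $\partial^\alpha$.
By Lemma \ref{l:dt}, we may use \eqref{Leibniz} with $y=(\eta,\bv,\partial_t\bphi)$, and
$\|y-\tilde y\|_k\lesssim E$. The only expression not covered by it is
$\bl\,\partial_t(\eta-\tilde\eta)+(\bl-\tilde\bl)\partial_t\tilde\eta+\tilde\bl r_1$.
For this one we use $\|[\partial^\alpha,\bl]f\|_0\lesssim\|f\|_{k-1}$ and $\|\partial_t\tilde\eta\|_k\lesssim1$.
The result is
\begin{align*}
&\bl\,\partial_t\zeta=\cD^*\bigl(A\cD\bpsi+\zeta A_\eta\bv+O_{\Hs^1}(E)\bigr)+O_{L^2}(E),\\
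&\bl\cdot\partial_t\bpsi+A_\eta\bv\cdot\cD\bpsi+a\zeta=O_{\Hs^1}(E).
\end{align*}
The terms with $A_\eta\bv$ are transport terms. In fact, if $\Psi$ is the potential with coefficients $\bpsi$,
then
\[
A_\eta\bv\cdot\cD\bpsi=\nabla_\delta\Phi\cdot\nabla_\delta\Psi|_{z=\eta}
=\bl\cdot(u\cdot\nabla)\bpsi+\bs c\cdot\bpsi,\qquad \bs c=(\uw-u\cdot\nabla b)\bl_\eta.
\]
This holds for every $\bpsi$, so by taking adjoints
$\cD^*(\zeta A_\eta\bv)=-\sum_i\partial_i(u_i\zeta\bl)+\zeta\bs c$.
Since $\|\bs c\|_{k-1}\lesssim1$ by Lemma \ref{l:dt} (i), we arrive at
\begin{equation}\label{lin}
\bl D_t\zeta=\cD^*(A\cD\bpsi+\bs g)+\bs f,\qquad \bl\cdot D_t\bpsi+a\zeta=h,
\end{equation}
with $\|\bs f\|_0+\|\bs g\|_1+\|h\|_1\lesssim E$.

\emph{The energy.}
Pair the first equation of \eqref{lin} with $D_t\bpsi$ and the second with $D_t\zeta$.
The terms containing $\bl$ cancel, and we get
\[
(a\zeta,D_t\zeta)+(A\cD\bpsi,\cD D_t\bpsi)=(h,D_t\zeta)-(\bs g,\cD D_t\bpsi)-(\bs f,D_t\bpsi).
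\]
The right side is $O(E^2)$ by \eqref{size}. On the left, $\|[\cD,D_t]\bpsi\|_0\lesssim E$, the coefficients $a$
and $A$ are Lipschitz in $(x,t)$, and $u$ is Lipschitz in $x$. Integration by parts therefore yields
\begin{equation}\label{energy}
\frac{\rm d}{{\rm d}t}\bigl\{(a\zeta,\zeta)+(A\cD\bpsi,\cD\bpsi)\bigr\}\lesssim E^2.
\end{equation}
To justify the pairings, apply a Friedrichs mollifier $J$ to \eqref{lin}.
For Lipschitz $c$ the commutator $[J,c]$ is uniformly bounded from $\Hs^{-1}$ to $L^2$ and from $L^2$ to
$\Hs^1$. So $(J\zeta,J\bpsi)$ satisfies \eqref{size} and \eqref{lin} with the same bounds, and the
time-integrated form of \eqref{energy} passes to the limit.

Let $\mathscr E$ be $\|U-\tilde U\|_{Y^0}^2$ plus the sum over $|\alpha|=k$ of the expressions in braces.
Then $\mathscr E\simeq\|U-\tilde U\|_{Y^k}^2$. By \eqref{energy} and the bound on $\partial_t(U-\tilde U)$,
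\[
\mathscr E(t)\leq\mathscr E(0)+C\int_0^t(\mathscr E+\varepsilon^2)\dd t'.
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{remark}
The choice $\tilde U=0$ shows that the time $\tau$ in Theorem \ref{t:NI} can be taken independent of
$\delta\in(0,1]$. Indeed, the constants in $\mathscr E\simeq\|U\|_{Y^k}^2$ depend only on $\|\nabla b\|_{L^\infty}$
and on the upper and lower bounds of $H$ and $a$, which change by $O(t)$, so the usual continuity argument
applies. We shall not need this.
\end{remark}

\section{Consistency}\label{s:cons}
We now assume (H1) or (H2). Given $\eta$ and $\phi$, let $\Phi$ and $\Phi_N$ be the potentials of Lemma
\ref{l:ell} with $g=0$, for $\Pi$ the identity and for $\Pi=\Pi_N$, respectively. We put
\[
\Lambda_N\phi=\cQ\Phi_N,\qquad \rho=B^*\nabla\Phi_N-w_N.
\]
Thus $\Pi_N\rho=0$. Evaluating \eqref{B} at $s=1$, we find
\begin{equation}\label{rho}
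\rho|_{z=\eta}=\Lambda_N\phi+u_N\cdot\nabla\eta-\uw_N.
\end{equation}

\begin{lemma}\label{l:cons}
Assume \eqref{hyp} with $\ell\geq4\nu+2$, and let $\|\nabla\phi\|_{\ell-1}\leq M$. Then
\[
\|\Lambda_N\phi-\Lambda\phi\|_{\ell-4\nu-4}\lesssim\delta^{4\nu+2},\qquad
\|\Lambda_N\phi-\Lambda\phi\|_{\ell-2\nu-2}+\bigl\|\rho|_{z=\eta}\bigr\|_{\ell-2\nu-2}\lesssim\delta^{2\nu}.
\]
\end{lemma}

\begin{proof}
Put $K=B^*\nabla$ and $S=B^*B$. The adjoint of $K$ is $K^*f=-\nabla\cdot\int_\beta^\eta Bf\dd z$.
By \eqref{B}, each of $S$ and $K^*$ loses two horizontal derivatives.
Lemma \ref{l:ell} bounds $\nabla\Phi$ and $\nabla\Phi_N$ in $X^{\ell-1}$, and hence $w$ and $w_N$ in $X^{\ell-2}$.
By \eqref{grad},
\begin{equation}\label{fix}
w=K\phi-\delta^2Sw,\qquad w_N=\Pi_N(K\phi-\delta^2Sw_N),
\end{equation}
and the difference $e=w-w_N$ satisfies
\begin{equation}\label{e}
\nabla\Phi_N-\nabla\Phi=\delta^2Be,\qquad \rho=e+\delta^2Se,\qquad \Lambda_N\phi-\Lambda\phi=\delta^2K^*e.
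\end{equation}

The hypothesis on the exponents enters only through the following fact: for every function $\psi(x)$,
\begin{equation}\label{Krylov}
\Pi_NS^jK\psi=S^jK\psi\qquad\mbox{for }0\leq j<\nu.
\end{equation}
Indeed, each of $B$ and $B^*$ raises the degree of a polynomial in $z$ by at most one.
So $S^jK\psi$ is a polynomial of degree at most $2j+1\leq2\nu-1$.
In the case (H2) this degree is at most $N-1$, which suffices.
In the case (H1), $B^*$ maps even polynomials in $z+1$ to odd ones and $B$ maps odd ones to even ones.
So $S^jK\psi$ is odd of degree at most $2N-1$, as required.

Iterate each equation in \eqref{fix} $j$ times, where $0\leq j\leq\nu$.
By \eqref{Krylov} both iterations produce the same sum $\sum_{i<j}(-\delta^2S)^iK\phi$, so that
\begin{equation}\label{half}
e=(-\delta^2)^j\bigl(S^jw-(\Pi_NS)^jw_N\bigr),\qquad |e|_{\ell-2j-2}\lesssim\delta^{2j}.
\end{equation}
Next, for $j<\nu$ and any test function $\psi$, \eqref{Krylov} and $\Pi_N\rho=0$ give
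\[
(K^*S^j\rho,\psi)=\int_\Omega\rho\,S^jK\psi=0.
\]
In view of \eqref{e}, this says that $K^*S^je=-\delta^2K^*S^{j+1}e$ for $j<\nu$. Therefore
\[
\Lambda_N\phi-\Lambda\phi=\delta^2(-\delta^2)^\nu K^*S^\nu e.
\]
Inserting \eqref{half} with $j=\nu$, we obtain the identity \eqref{key}.
It involves $2\nu+1$ operators of second order applied to functions bounded in $X^{\ell-2}$, so the first
estimate follows.

For the second estimate we note that $|\delta^2Be|_{\ell-2\nu-1}\lesssim\delta^{2\nu}$.
This follows from the first identity in \eqref{e} if $\nu=0$, and from \eqref{half} with $j=\nu-1$ otherwise.
By \eqref{e} and \eqref{half}, both $\|\Lambda_N\phi-\Lambda\phi\|_{\ell-2\nu-2}$ and $|\rho|_{\ell-2\nu-2}$ are
then $O(\delta^{2\nu})$. The trace of $\rho$ obeys the same bound, since $\rho^\flat$ is a polynomial in $s$ of
fixed degree.
\end{proof}

It remains to treat Bernoulli's law. For any potential $\Phi$ with trace $\phi$, the chain rule gives
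$\partial_t\Phi|_{z=\eta}=\partial_t\phi-\delta^2\uw\,\partial_t\eta$ and $u=\nabla\phi-\delta^2\uw\nabla\eta$.
Completing the square in $\uw$, we obtain
\begin{equation}\label{square}
\bigl(\partial_t\Phi+\tfrac12|\nabla_\delta\Phi|^2\bigr)\big|_{z=\eta}
=\partial_t\phi+\frac12|\nabla\phi|^2
+\delta^2\frac{\kappa^2-(\partial_t\eta+\nabla\eta\cdot\nabla\phi)^2}{2(1+\delta^2|\nabla\eta|^2)},
\end{equation}
where $\kappa=\partial_t\eta+u\cdot\nabla\eta-\uw$.

\begin{lemma}\label{l:res}
Let $(\eta,\phi)=(\eta^\WW,\phi^\WW)$ be as in Theorem \ref{t:main}, and let $\tilde\bphi$ be the coefficients of
$\Phi_N$. Then $\tilde U=(\eta,\tilde\bphi)$ solves \eqref{IKr}, with
$\|\tilde U\|_{Y^{k+1}}\lesssim1$ and $\|r\|_{R^{k+1}}\lesssim\delta^{4\nu+2}$.
\end{lemma}

\begin{proof}
Lemma \ref{l:ell} bounds $\tilde U$ in $Y^{\ell-1}$, and $\ell-1\geq k+1$.
Since $\sC\tilde\bphi=0$ and $\partial_t\eta=\Lambda\phi$, the first equation of \eqref{IKr} holds with
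$r_1=\Lambda\phi-\Lambda_N\phi$.
Apply \eqref{square} to $\Phi_N$ and use \eqref{WW} and \eqref{rho}. This shows that the second equation holds with
\[
r_2=\frac{\delta^2(r_1+\rho|_{z=\eta})^2}{2(1+\delta^2|\nabla\eta|^2)}.
\]
As $\ell-4\nu-4=k$ and $\ell-2\nu-2\geq k+1$, Lemma \ref{l:cons} gives
$\|r_1\|_k+\|r_2\|_{k+1}\lesssim\delta^{4\nu+2}$.
\end{proof}

\begin{remark}
The consistency theorem of \cite{Iguchi2018}, which goes in the opposite direction, follows in the same way.
For a solution of \eqref{IK} we have $\partial_t\eta=\Lambda_N\phi$ and $\kappa=\rho|_{z=\eta}$.
By \eqref{square}, it satisfies \eqref{WW} up to the residuals
\[
\mathfrak r_1=\Lambda_N\phi-\Lambda\phi,\qquad
\mathfrak r_2=\delta^2\frac{\mathfrak r_1(\Lambda_N\phi+\Lambda\phi+2\nabla\eta\cdot\nabla\phi)-\kappa^2}
{2(1+\delta^2|\nabla\eta|^2)}.
\]
Under the hypotheses of Lemma \ref{l:cons}, both are $O(\delta^{4\nu+2})$ in $\Hs^{\ell-4\nu-4}$ if
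$\ell>n/2+2\nu+2$.
\end{remark}

\section{Justification of the model}\label{s:just}
\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\tilde U$ be as in Lemma \ref{l:res}. It is of class $k+1$ with constants independent of $\delta$, and it
is continuous in $Y^k$ by Lemma \ref{l:dt} (i).
By Lemma \ref{l:ell}, $\tilde U(0)$ is the only choice of initial data that meets the stated conditions.

Choose $\theta>0$ so that $\|f\|_k\leq\theta$ implies $|f|\leq c_0/2$.
Any compatible state $U$ with $\|U-\tilde U(t)\|_{Y^k}\leq\theta$ is uniformly bounded in $Y^k$ and has
$H\geq c_0/2$. By Lemma \ref{l:dt} (iii) it also has $a\geq1/2$, provided that $\delta_*$ is small.
Theorem \ref{t:NI} therefore provides a solution starting from any such state, on an interval whose length
depends on $\delta$ but not on the state.

Let $U=(\eta^\IK,\bphi)$ be the solution with $U(0)=\tilde U(0)$.
As long as $t\leq T$ and $\|U-\tilde U\|_{Y^k}\leq\theta$ on $[0,t]$, Proposition \ref{p:stab} and
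Lemma \ref{l:res} give
\begin{equation}\label{final}
\|U-\tilde U\|_{Y^k}+\|\partial_t(U-\tilde U)\|_{Z^k}\leq Ce^{CT}\delta^{4\nu+2}.
\end{equation}
We decrease $\delta_*$ so that the right side is at most $\theta/2$.
By continuity, $\|U-\tilde U\|_{Y^k}$ then never reaches $\theta$.
Hence finitely many applications of Theorem \ref{t:NI} extend $U$ to $[0,T]$, and \eqref{final} holds there.

Integrating \eqref{final} in time, we get $\|\bphi-\tilde\bphi\|_k\lesssim\delta^{4\nu+2}$. Finally,
\[
\phi^\IK-\phi^\WW=\bl\cdot(\bphi-\tilde\bphi)+(\bl-\tilde\bl)\cdot\tilde\bphi.
\]
The last term involves only $\tilde\bphi'$, so its norm in $\Hs^k$ is $O(\|\eta^\IK-\eta^\WW\|_k)$.
This proves \eqref{error}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Iguchi}]
Theorem \ref{t:WW}, with $m+4\nu+3$ in place of $m$, gives a time $T_*$ independent of $\delta$ and a solution of
\eqref{WW} on $[0,T_*]$ with
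\[
\|\eta^\WW\|_{m+4\nu+6}+\|\nabla\phi^\WW\|_{m+4\nu+5}\lesssim1,\qquad 1+\eta^\WW-b\geq c_0/2.
\]
These are the hypotheses of Theorem \ref{t:main} for $k=m+2$.
\end{proof}

\end{document}
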